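\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of analytic weak mixing\\ on odd dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
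We give a short, self-contained proof of Farr\'e's theorem that odd dimensional spheres carry analytic, volume preserving, weakly mixing diffeomorphisms arbitrarily close to any Hopf rotation. It uses one explicit twist, the Riemann--Lebesgue lemma and Baire's theorem.
\end{abstract}

\section{Introduction}

Which ergodic properties can a map of a given regularity have on a given manifold? Anosov and Katok \cite{AK} showed that smooth weakly mixing diffeomorphisms exist on every compact connected manifold of dimension at least two with a nontrivial circle action. Their method is harder to apply to analytic maps, because cut-off functions are not available and all conjugacies must extend, with their inverses, to a fixed complex domain. Analytic weakly mixing examples on tori can be found in \cite{FS}. On odd dimensional spheres, Fayad and Katok \cite{FK} obtained uniquely ergodic examples, and Farr\'e \cite{Farre} then obtained weakly mixing ones. For recent analytic constructions on the cylinder, the disc and the two-sphere, see \cite{Berger,Delaporte}. The purpose of this note is to give a simple proof of Farr\'e's theorem.

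We first recall the method, which is surveyed in \cite{faka}. Fix $d\geq2$, let $\Sp=\Sp^{2d-1}$ be the unit sphere of $\C^d$, and let $\mu$ be its volume, normalized to have mass one. The circle $\T=\R/\Z$ acts by the Hopf rotations
\[
\varphi_t(z)=e^{2\pi it}z .
\]
One looks for the desired map among the limits of conjugates $H^{-1}\circ\varphi_t\circ H$. When $t=p/q$, such a conjugate does not change if $H$ is replaced by $g\circ H$, where $g$ commutes with $\varphi_{1/q}$. A small change of $t$ then produces a small perturbation whose long term behaviour is governed by $g$. The task is to choose $g$ so as to force the following property.

\begin{definition}[Weak mixing]
An invertible $\mu$-preserving map $F$ is weakly mixing if every $\psi\in L^2(\mu)$ that satisfies $\psi\circ F=\lambda\psi$ for some $\lambda\in\C$ is constant.
\end{definition}

It is classical (see \cite[\S1.7]{Walters}) that this holds if and only if there is an increasing sequence $m_n$ with $\mu(X\cap F^{-m_n}Y)\to\mu(X)\mu(Y)$ for all measurable $X,Y$, which is the formulation used in \cite{Farre}. The analytic notation in the next statement is explained in Section~\ref{sec_prelim}.

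\begin{main}[Farr\'e]\label{thm_main}
Let $d\geq2$, $\Delta>1$, $\varepsilon>0$ and $\alpha\in\T$. Then some $F\in\mathrm{Diff}^\omega_\Delta(\Sp^{2d-1})$ with $\abs{F-\varphi_\alpha}_\Delta<\varepsilon$ preserves the volume and is weakly mixing.
\end{main}

\begin{remark}
Our proof gives a little more: $F$ and $F^{-1}$ are entire, and weak mixing is generic in the closure of the entire volume preserving conjugates of the Hopf rotations.
\end{remark}

To our knowledge the only earlier proof is the one in \cite{Farre}, which is written for $\Sp^3$ and indicates the changes needed in higher dimensions. Each of its steps invokes the unique ergodicity theorem of \cite{FK}, adds a further twist, and controls the images of small arcs by uniform stretching estimates. We use neither unique ergodicity nor any partition of the sphere, and we treat all dimensions together. This is made possible by two observations. First, correlations need not be made small: it is enough to bring them below a fixed constant $c<1$. Second, a single twist achieves this, provided that \emph{its direction is chosen according to the test function}.

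The individual tools are known. The twists are taken from \cite{FK}, where the transitivity of the unitary group and a criterion with a fixed constant also appear. Looking at the time $1/(2q)$, at which the twist is doubled, is an idea from \cite{FS} that is also used in \cite{Farre}. Category arguments of our type go back to \cite{Halmos,AK,FH}. Lemma~\ref{lem_shear} is an instance of what Thomine \cite{Thomine} calls Keplerian shear, and Lemma~\ref{lem_basis} is an elementary case of the bounded generation argument familiar from property~(T) \cite{Shalom}. We prove everything that we need from these sources.

\subsection{Plan of the paper}

\begin{itemize}
\item[i)] Section~\ref{sec_wm} gives the criterion for weak mixing, and Section~\ref{sec_map} defines the twists.
\item[ii)] Section~\ref{sec_proof} deduces Theorem~\ref{thm_main} from a perturbation statement, Proposition~\ref{prop_step}.
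\item[iii)] Section~\ref{sec_shear} computes the effect of a strong twist on correlations, and Section~\ref{sec_prop} proves the proposition.
\end{itemize}

\subsection{Preliminaries and notation}\label{sec_prelim}

\textbf{Analytic topology:} We regard $\C^d$ as $\R^{2d}$ and complexify it to $\C^{2d}$. Let $B_\Delta\subset\C^{2d}$ be the open ball of radius $\Delta$ centred at $0$. A diffeomorphism of $\Sp$ belongs to $\mathrm{Diff}^\omega_\Delta(\Sp)$ if it and its inverse extend to bounded holomorphic maps on $B_\Delta$. For maps given with such extensions, put
\[
\abs{F-G}_\Delta=\max\Big\{\sup_{B_\Delta}\abs{F-G},\ \sup_{B_\Delta}\abs{F^{-1}-G^{-1}}\Big\}.
\]
The rotations $\varphi_t$ are always extended linearly.

Let $\G$ be the group of biholomorphisms of $\C^{2d}$ that map $\Sp$ onto itself and preserve $\mu$. Its elements restrict to elements of $\mathrm{Diff}^\omega_\Delta(\Sp)$ for every $\Delta$. We give $\G$ the metric $\sum_{k\geq2}2^{-k}\min\{1,\abs{F-G}_k\}$, so that convergence means locally uniform convergence of the maps and of their inverses. Composition and $t\mapsto\varphi_t$ are continuous. Moreover $\G$ is complete. Indeed, for a Cauchy sequence the maps and their inverses converge locally uniformly to two entire maps. These are inverse to each other, and they preserve $\Sp$ and the integrals of continuous functions on $\Sp$.

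\medskip
\noindent\textbf{Correlations:} We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the inner product and the norm of the complex space $L^2(\mu)$, and set
\[
\Sigma=\Big\{f\in L^2(\mu)\;:\;\int f\,d\mu=0,\ \norm f=1\Big\},\qquad
C(f,F)=\abs{\langle f\circ F,f\rangle}.
\]
For unit vectors $f,f'\in L^2(\mu)$ and $F,H\in\G$, the invariance of $\mu$ gives
\begin{align}
\abs{C(f,F)-C(f',F)}&\leq2\norm{f-f'},\label{eq_lip}\\
C(f,H^{-1}\circ F\circ H)&=C(f\circ H^{-1},F).\label{eq_conj}
\end{align}
The function $F\mapsto C(f,F)$ is continuous on $\G$. This is clear for continuous $f$, and the general case follows from \eqref{eq_lip}. Finally, we fix the constant
\[
c=1-\frac1{4d^2}.
\]

\section{Weak mixing}\label{sec_wm}

\begin{lemma}[Criterion for weak mixing]\label{lem_crit}
Let $F\in\G$ and let $\mathcal D$ be a dense subset of $\Sigma$. If for each $f\in\mathcal D$ there is $m\geq1$ with $C(f,F^m)<c$, then $F$ is weakly mixing.
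\end{lemma}

\begin{proof}
Suppose that $\psi\circ F=\lambda\psi$ with $\psi$ nonconstant. Then $\abs\lambda=1$ and $(\lambda-1)\int\psi\,d\mu=0$. We may therefore subtract the mean and normalize, and assume that $\psi\in\Sigma$. Now $C(\psi,F^m)=1$ for all $m$. If $f\in\mathcal D$ satisfies $2\norm{f-\psi}<1-c$, then \eqref{eq_lip} gives $C(f,F^m)>c$ for all $m$, a contradiction.
\end{proof}

\section{Construction of the map}\label{sec_map}

Take an integer $q\geq1$ and any orthonormal basis of $\C^d$, with coordinates $z_1,\dots,z_d$. The basis will be chosen later; the action $\varphi_t$ does not depend on it. For $s,A\in\R$ define
\[
R_s(z)=(e^{2\pi is}z_1,z_2,\dots,z_d),\qquad
\chi(z)=\Re(z_2^q),\qquad
g_A(z)=R_{A\chi(z)}(z).
\]
We also let
\[
Ef=\int_0^1f\circ R_s\,ds,
\]
which is the orthogonal projection of $L^2(\mu)$ onto the functions invariant under all $R_s$.

\begin{lemma}\label{lem_twist}
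For every $A\in\R$ the twist $g_A$ belongs to $\G$, commutes with $\varphi_{1/q}$, and satisfies
\begin{equation}\label{eq_double}
g_A^{-1}\circ\varphi_{1/(2q)}\circ g_A=\varphi_{1/(2q)}\circ g_{2A}.
\end{equation}
\end{lemma}

\begin{proof}
Write $z_j=x_j+iy_j$. The map $g_A$ rotates $(x_1,y_1)$ by an angle that is a polynomial in $(x_2,y_2)$, so it extends to an entire map of $\C^{2d}$. An identity between entire maps that holds on $\R^{2d}$ holds everywhere, so we may compute on $\R^{2d}=\C^d$.

Since $\chi\circ R_s=\chi$, we have $g_A\circ g_{A'}=g_{A+A'}$, and in particular $g_A^{-1}=g_{-A}$. Clearly $g_A(\Sp)=\Sp$. As $\mu$ is invariant under $R_s$, every continuous $\psi$ satisfies
\[
\int\psi\circ g_A\,d\mu
=\int\!\!\int_0^1\psi\big(g_A(R_sz)\big)\,ds\,d\mu
=\int\!\!\int_0^1\psi\big(R_{s+A\chi(z)}z\big)\,ds\,d\mu
=\int\psi\,d\mu .
\]
Thus $g_A\in\G$. Finally, $\varphi_{1/(2q)}$ commutes with every $R_s$ and changes the sign of $\chi$, so
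\[
g_A\circ\varphi_{1/(2q)}=\varphi_{1/(2q)}\circ g_{-A}.
\]
This gives \eqref{eq_double}. Applied twice, it shows that $g_A$ commutes with $\varphi_{1/q}$.
\end{proof}

\subsection{Plan for one step of the construction}

We are given a test function and a map $H^{-1}\circ\varphi_{p/q}\circ H$. By \eqref{eq_conj}, the only effect of $H$ is to replace the test function by another $f\in\Sigma$. We choose the basis so that $\norm{Ef}<c$. For large $A$ the twist acts on correlations almost like $E$, so by \eqref{eq_double} the conjugated circle action has a correlation below $c$ at time $1/(2q)$. Every irrational element of that action has iterates close to this time, and we take one whose angle is close to $p/q$.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We rely on the following statement, which is proved in Section~\ref{sec_prop}.

\begin{proposition}[Perturbation step]\label{prop_step}
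For every $f\in\Sigma$ and every integer $q\geq1$ there is $g\in\G$ that commutes with $\varphi_{1/q}$ and satisfies
\[
C\big(f,\;g^{-1}\circ\varphi_{1/(2q)}\circ g\big)<c .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\mathcal A$ be the closure in $\G$ of $\{H^{-1}\circ\varphi_t\circ H: H\in\G,\ t\in\T\}$. It is a complete metric space, in which the conjugates with rational $t$ are dense. For $f\in\Sigma$ consider the open subset
\[
\mathcal U_f=\{F\in\mathcal A\;:\;C(f,F^m)<c\ \text{ for some }m\geq1\}.
\]

We claim that $\mathcal U_f$ is dense. It suffices to approximate a given $H^{-1}\circ\varphi_{p/q}\circ H$. Apply Proposition~\ref{prop_step} to $f\circ H^{-1}\in\Sigma$ and $q$, and with the resulting $g$ put
\[
F_t=H^{-1}\circ g^{-1}\circ\varphi_t\circ g\circ H\in\mathcal A .
\]
Then $F_t$ depends continuously on $t$, and by the commutation property and \eqref{eq_conj},
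\[
F_{p/q}=H^{-1}\circ\varphi_{p/q}\circ H,\qquad C(f,F_{1/(2q)})<c .
\]
If $\beta$ is irrational, the positive multiples $m\beta$ come arbitrarily close to $1/(2q)$ in $\T$. Since $F_\beta^m=F_{m\beta}$, it follows that $F_\beta\in\mathcal U_f$. Letting $\beta\to p/q$ through irrational values proves the claim.

Let $\mathcal D$ be a countable dense subset of $\Sigma$. By Baire's theorem, $\bigcap_{f\in\mathcal D}\mathcal U_f$ is a dense $G_\delta$ subset of $\mathcal A$, and by Lemma~\ref{lem_crit} all its elements are weakly mixing. It meets $\{F\in\mathcal A:\abs{F-\varphi_\alpha}_\Delta<\varepsilon\}$, because this set is open and contains $\varphi_\alpha$.
\end{proof}

\section{Shearing}\label{sec_shear}

Fix a basis and an integer $q$ as in Section~\ref{sec_map}.

\begin{lemma}\label{lem_shear}
For all $\psi,f\in L^2(\mu)$ we have $\langle\psi\circ g_A,f\rangle\to\langle\psi,Ef\rangle$ as $A\to\infty$.
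\end{lemma}

\begin{proof}
Both expressions are linear in $\psi$ and bounded in modulus by $\norm\psi\norm f$. By the Stone--Weierstrass theorem we may thus assume that $\psi$ is a monomial in the variables $z_j,\bar z_j$. Then $\psi\circ R_s=e^{2\pi iks}\psi$ for some $k\in\Z$. If $k=0$, both expressions equal $\langle\psi,f\rangle$. If $k\neq0$, then $\langle\psi,Ef\rangle=\langle E\psi,f\rangle=0$, while
\[
\langle\psi\circ g_A,f\rangle=\int_\Sp e^{2\pi ikA\chi}\,\psi\bar f\,d\mu=\int_\R e^{2\pi ikAx}\,d\nu(x),
\]
where $\nu$ is the image under $\chi$ of the finite complex measure $\psi\bar f\,d\mu$. By the Riemann--Lebesgue lemma, it remains to check that $\nu$ is absolutely continuous.

Let $N\subset\R$ be a Borel null set. For almost every $z$ we have $z_2\neq0$, and then $\chi(\varphi_tz)=\abs{z_2}^q\cos(2\pi qt+q\arg z_2)$ lies in $N$ only for a null set of $t$. Since $\varphi_t$ preserves $\mu$, Fubini's theorem gives $\mu(\chi^{-1}N)=0$. Hence $\nu(N)=0$.
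\end{proof}

\section{Proof of the perturbation proposition}\label{sec_prop}

\subsection{Choice of a basis}

\begin{lemma}\label{lem_basis}
For every $f\in\Sigma$ there is an orthonormal basis of $\C^d$ for which $\norm{Ef}<c$.
\end{lemma}

\begin{proof}
For each $z\in\Sp$, the map $u\mapsto uz$ sends the Haar probability measure of the unitary group $U(d)$ to $\mu$. Therefore
\[
\int_{U(d)}\langle f\circ u,f\rangle\,du=\Big|\int f\,d\mu\Big|^2=0 .
\]
So some $u\in U(d)$ has $\Re\langle f\circ u,f\rangle\leq0$, that is, $\norm{f\circ u-f}\geq\sqrt2$.

Choose an orthonormal basis of eigenvectors of $u$. Then $u=u_1\cdots u_d$, where $u_j$ rotates the $j$th coordinate and fixes the others. Each $u_j$ preserves $\mu$, so the triangle inequality gives
\[
\sqrt2\leq\norm{f\circ u-f}\leq\sum_{j=1}^d\norm{f\circ u_j-f}.
\]
After renumbering the basis we have $\norm{f\circ u_1-f}\geq\sqrt2/d$. Now $u_1=R_s$ for some $s$, and $Ef$ is invariant under $R_s$, so $\norm{f\circ u_1-f}\leq2\norm{f-Ef}$. Consequently
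\[
\norm{Ef}^2=1-\norm{f-Ef}^2\leq1-\frac1{2d^2}<c^2. \qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop_step}]
Define the twists $g_A$ using the given $q$ and the basis provided by Lemma~\ref{lem_basis}. By Lemma~\ref{lem_twist}, they belong to $\G$ and commute with $\varphi_{1/q}$. Put $\psi=f\circ\varphi_{1/(2q)}$. By \eqref{eq_double} and Lemma~\ref{lem_shear},
\[
C\big(f,\;g_A^{-1}\circ\varphi_{1/(2q)}\circ g_A\big)
=\abs{\langle\psi\circ g_{2A},f\rangle}
\xrightarrow[A\to\infty]{}\abs{\langle\psi,Ef\rangle}\leq\norm{Ef}<c .
\]
We may therefore take $g=g_A$ for any sufficiently large $A$.
\end{proof}

\end{document}
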